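\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Kt}{\widetilde K}
\newcommand{\one}{\vec 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
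\newcommand{\cO}{\mathcal O}

\begin{document}

\title{The multilayer fractional quantum Hall bundle\\ for an arbitrary coupling matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Multilayer quantum Hall states with coupling matrix $K$ on a Riemann surface of genus $g\geq1$ form a sheaf $V$ over the Jacobian. Abad Aldonza and Dupont computed its Chern character when $K-I$ is non-negative. We remove this assumption. For completely filled states we determine $V$ for every $K$: it is non-zero exactly when $K$ is non-negative and $(1,\dots,1)$ lies in its image, and it is then a projectively flat bundle with an explicit Chern character. With $n_i$ particles and $p_i$ non-localized quasi-holes in layer $i$, we prove a vanishing theorem which gives the Chern character for all positive definite $K$, and for any $K$ when there are enough quasi-holes. We then show that, for large particle numbers, the existence of states is governed by the matrix $\Kt=K+\diag(p_i/(n_i+1-g))$. If $\Kt$ has a negative eigenvalue there is no state. If $\Kt$ is uniformly positive, the Riemann--Roch formula gives the rank and the first Chern class of $V$ up to an exponentially small relative error, and the conductance is asymptotic to the sum of the entries of $\Kt^{-1}$. The error is zero in genus one, and it cannot be removed on any surface of higher genus. The tools are the Fourier--Mukai transform, the stability of Picard bundles, and a concentration estimate for the curvature of their symmetric powers.
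\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The quantum Hall effect}

In a strong magnetic field, the Hall conductance of a two-dimensional electron system has plateaus at rational values. On a closed surface these numbers have a geometric meaning. The ground states depend on the Aharonov--Bohm fluxes through the handles, and so form a vector bundle $V$ over the Jacobian. The degeneracy is the rank of $V$, and the conductance is the class $\sigma=c_1(V)/\rk(V)$; see \cite{ASZ,KS}.

\subsection{Multilayer wavefunctions and their coupling matrix}

For particles confined to $k$ layers, Halperin \cite{Hal} and Keski-Vakkuri and Wen \cite{KVW} proposed wavefunctions which vanish to order $K_{ij}$ when a particle of layer $i$ meets one of layer $j$. Keski-Vakkuri and Wen conjectured that completely filled states in genus $g$ have degeneracy $\det(K)^g$ and conductance $|K^{-1}|$. Here and below, $|H|$ is the sum of the entries of a matrix $H$.

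Klevtsov and Zvonkine \cite{KZ} computed the Chern character for one layer. Burban and Klevtsov \cite{BK} treated completely filled states on a torus for positive definite $K$, and showed that the bundle is semi-homogeneous and projectively flat. Abad Aldonza and Dupont \cite[Thm.~1]{AD} proved in every genus that
\begin{equation}\label{eq:AD}
\ch(V)=\det(K)^g e^{-|K^{-1}|\theta}
\end{equation}
for completely filled states, provided that $K-I\geq0$ and that each layer has at least $2g$ particles. Under the same assumptions they computed $\ch(V)$ with non-localized quasi-holes \cite[Thm.~4]{AD}. Since then, Dupont and Klevtsov \cite{DK} have computed the Chern character over the space of quasi-hole positions, again for $K-I\geq0$. For one layer, Eum \cite{Eum} has described a projectively flat metric and compared it with the $L^2$ metric.

The condition $K-I\geq0$ comes from the Kodaira vanishing theorem. It excludes many positive definite matrices, as well as all singular and indefinite ones. In physics, the plasma analogy associates a negative eigenvalue of $K$ with phase separation \cite{GRG}; see also \cite{DSSF} for trial states with such matrices on a torus. Our aim is to treat all coupling matrices.

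\subsection{Geometric model}

We use the model of \cite{AD}. Let $C$ be a compact Riemann surface of genus $g\geq1$. We fix $z_0\in C$ and use it to identify each $\pic^m(C)$ with the Jacobian $J$. The theta class of $J$ is denoted by $\theta$.

\begin{definition}
A \emph{configuration} consists of a symmetric $k\times k$ matrix $K$ with entries in $\mathbb N$, a degree $d$, particle numbers $n_1,\dots,n_k\geq1$, and divisors $D_1,\dots,D_k$ on $C$, which describe the localized quasi-holes. Put $d_i=d-\deg D_i$, $\vec K=(K_{11},\dots,K_{kk})^T$ and $\one=(1,\dots,1)^T$. The numbers of \emph{non-localized quasi-holes} are the entries of
$$\vec p=\vec d-K\vec n-(g-1)\vec K.$$
\end{definition}

Let $N=\sum n_i$ and $X=\prod_iS^{n_i}C$. Let $\Delta_K$ be the sum of the diagonals of $C^N$, where the diagonal of a pair of particles in layers $i,j$ has multiplicity $K_{ij}$. For $L\in\pic^d(C)$ put $L_i=L(-D_i)$. The line bundle
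$$\big(L_1^{\boxtimes n_1}\boxtimes\dots\boxtimes L_k^{\boxtimes n_k}\big)(-\Delta_K)$$
is the pullback of a unique line bundle $L_K$ on $X$, and the multilayer states are the sections of $L_K$. Replacing $L$ by the Poincar\'e bundle which is trivial on $\{z_0\}\times J$ gives a line bundle $\cL_K$ on $X\times J$. We set
$$V=\pr_*\cL_K,$$
where $\pr$ always denotes the projection to the last factor. This is a torsion-free sheaf on $J$, whose rank is $h^0(X,L_K)$ for general $L$. When all $n_i\geq2g$ and some $p_i$ is negative, there are no states \cite[Thm.~2]{AD}. We assume from now on that all $p_i\geq0$.

\subsection{Main results}

Let $\delta(K)$ be the order of the torsion subgroup of $\Z^k/K\Z^k$, and let $K^+$ be the Moore--Penrose inverse of $K$. For positive definite $K$, these are $\det(K)$ and $K^{-1}$.

\begin{theorem}\label{thm:filled}
Consider a configuration with $\vec p=0$, all $D_i=0$ and all $n_i\geq g$. Then $V\neq0$ if and only if $K\geq0$ and $\one\in K\mathbb R^k$. In this case $V$ is a vector bundle with fibers $H^0(X,L_K)$, it carries a projectively flat Hermitian metric, and
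$$\ch(V)=\delta(K)^g\,e^{-|K^+|\theta}.$$
If $K$ is positive definite, the same holds for arbitrary $D_i$.
\end{theorem}

In particular \eqref{eq:AD}, and with it the two conjectures of Keski-Vakkuri and Wen, holds for an invertible $K$ if and only if $K$ is positive definite. The bound $n_i\geq g$ cannot be lowered (Remark \ref{rem:ng}).

To include quasi-holes, let $x=\diag(x_1,\dots,x_k)$ and
$$G(x)=\det(K+x)^g\,e^{-|(K+x)^{-1}|\theta}.$$
By Cramer's rule and $\theta^{g+1}=0$, this is a polynomial of degree at most $g$ in each $x_i$. Define
\begin{equation}\label{eq:Phi}
\Phi=[x_1^{p_1}\cdots x_k^{p_k}]\ \ G(x)\prod_i(1+x_i)^{n_i+p_i-g},
\end{equation}
where the bracket extracts a coefficient, and let $\Phi_j$ be the component of $\Phi$ in $H^{2j}(J,\mathbb Q)$. For $n_i\geq2g$, this is a closed form of the Riemann--Roch class computed in \cite{AD}. The question is how $\Phi$ compares with $\ch(V)$.

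\begin{theorem}\label{thm:exact}
Consider a configuration such that $n_i+p_i\geq g$ for all $i$ and
\begin{equation}\label{eq:criterion}
K+\diag\left(\frac{\max(p_i-2g+2,\,0)}{g\,n_i}\right)\quad\text{is positive definite.}
\end{equation}
Then $H^q(X,L_K)=0$ for all $q>0$ and all $L$, the sheaf $V$ is a vector bundle, and $\ch(V)=\Phi$. In particular, this holds whenever $K$ is positive definite and $n_i+p_i\geq g$ for all $i$.
\end{theorem}

For $g\geq2$, states exist well beyond the range \eqref{eq:criterion}. When all $n_i\geq2g$, put
$$r_i=n_i+1-g,\qquad \Kt=K+\diag\Big(\frac{p_i}{r_i}\Big),\qquad B=\prod_i\binom{n_i+p_i-g}{p_i},\qquad n_{\min}=\min_in_i .$$
We fix a norm on $H^\bullet(J,\mathbb R)$. The next theorem is our main result.

\begin{theorem}\label{thm:threshold}
Consider a configuration with all $n_i\geq2g$, and with no assumption on $K$.
\begin{enumerate}
\item[(a)] If $\Kt$ has a negative eigenvalue, then $H^0(X,L_K)=0$ for every $L$.
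\item[(b)] Let $\varepsilon>0$. There are $c,c'>0$, depending only on $C$, $K$ and $\varepsilon$, such that if $\Kt\geq\varepsilon I$, then for every $L$
\begin{align}
\big|h^0(X,L_K)-\Phi_0\big|+\big\|c_1(V)-\Phi_1\big\|&\leq c'e^{-c\,n_{\min}}\,B\det(\Kt)^g,\label{eq:exp}\\
\big\|\Phi-B\det(\Kt)^ge^{-|\Kt^{-1}|\theta}\big\|&\leq \frac{c'}{n_{\min}}\,B\det(\Kt)^g.\label{eq:leading}
\end{align}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
If $\Kt\geq\varepsilon I$ and $n_{\min}\to\infty$, the degeneracy and the conductance satisfy, uniformly in $\vec p$,
$$\rk(V)=B\det(\Kt)^g\big(1+O(n_{\min}^{-1})\big),\qquad \sigma=-|\Kt^{-1}|\,\theta+O(n_{\min}^{-1}).$$
\end{corollary}

Thus the formulas of Keski-Vakkuri and Wen hold asymptotically for every $K$, with $\Kt$ in place of $K$ and with the factor $B$ counting the quasi-hole states.

For $g=1$, condition \eqref{eq:criterion} says exactly that $\Kt>0$, so the left side of \eqref{eq:exp} is zero. One might hope that it is zero in every genus when $n_{\min}$ is large. This is false, and the factor $g$ in \eqref{eq:criterion} is optimal.

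\begin{theorem}\label{thm:sharp}
Suppose that $\det K<0$, and that the matrix $K'$ obtained by deleting the first row and column is positive definite. Put $t=-\det K/\det K'$. Consider configurations with $p_i=0$ and $n_i\geq2g$ for $i\geq2$, so that \eqref{eq:criterion} reads $p_1>tgn_1+2g-2$. For every $C$, there are infinitely many pairs $(n_1,p_1)$ with
$$tgn_1-2\leq p_1\leq tgn_1+2g-2$$
for which all these configurations have $\rk(V)>\Phi_0$.
\end{theorem}

Along these pairs $\Kt$ tends to $K+\diag(tg,0,\dots,0)$, which is positive definite if $g\geq2$.

\begin{remark}
The metric in Theorem \ref{thm:filled} is not claimed to be the $L^2$ metric. Outside the ranges of Theorems \ref{thm:filled}, \ref{thm:exact} and \ref{thm:threshold}(a), we do not determine $\ch_j(V)$ for $j\geq2$. Nor do we describe the critical regime in which the least eigenvalue of $\Kt$ decreases to zero.
\end{remark}

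\subsection{Outline of the paper}

Section \ref{sec:classes} moves the problem from $X$ to the abelian variety $J^k$. In Section \ref{sec:grr} we prove Theorems \ref{thm:filled}, \ref{thm:exact} and \ref{thm:sharp}, and give examples. Theorem \ref{thm:threshold} is proved in Section \ref{sec:asymptotics}. There we show that symmetric powers of Picard bundles have almost scalar curvature on a subspace of exponentially small relative codimension, and we deduce a bound for their higher cohomology.

\section{Cohomology classes and Picard bundles}\label{sec:classes}

\subsection{Classes on powers of the Jacobian}

We identify classes on an abelian variety with translation-invariant forms. Let $\langle\ ,\ \rangle$ be the Hermitian form of $\theta$. For a real symmetric matrix $H$ of size $m$, let $\nu_H$ be the $(1,1)$-form on $J^m$ with Hermitian form $\sum_{i,j}H_{ij}\langle w_i,w_j\rangle$. In the notation of \cite{AD},
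$$\nu_H=\sum_iH_{ii}\theta_i+\sum_{i<j}H_{ij}\eta_{ij},$$
where $\theta_i$ is the theta class of the $i$-th factor. The form $\nu_H$ is positive, or non-negative, exactly when $H$ is. An integer matrix $U$ defines a homomorphism between powers of $J$, and $U^*\nu_H=\nu_{U^THU}$. We write
$$H[b]=\begin{pmatrix}H&-\one\\-\one^T&b\end{pmatrix}.$$
For invertible $H$ of size $k$, Wick's formula gives, as in \cite[\S4.2]{AD},
\begin{equation}\label{eq:wick}
\pr_*e^{\nu_{H[0]}}=\det(H)^ge^{-|H^{-1}|\theta}.
\end{equation}

We also use the following standard facts \cite[Ch.~3]{BL}. If a line bundle of class $\nu_H$ has a non-zero section, then $H\geq0$ and the bundle is trivial on the abelian subvariety $(\ker H\cap\Z^m)\otimes J$. If $H>0$, the bundle has no higher cohomology and $h^0=\det(H)^g$.

\subsection{The line bundle $\cL_K$}

We write $\rho$ for the Abel--Jacobi map $S^nC\to J$ and for products of such maps. Let $\xi\simeq S^{n-1}C$ be the divisor of $S^nC$ formed by the configurations containing $z_0$, and let $\xi_i$ be the corresponding divisors on $X$. The bundle $\cO(\xi)$ is the descent of $\cO(z_0)^{\boxtimes n}$, so there is an exact sequence
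\begin{equation}\label{eq:pascal}
0\to\cO_{S^nC}((p-1)\xi)\to\cO_{S^nC}(p\xi)\to\cO_{S^{n-1}C}(p\xi)\to0.
\end{equation}

For $n\geq2g$, let $E_n$ be the Picard bundle, that is, the direct image on $J$ of the normalized Poincar\'e bundle of degree $n$. It has rank $r=n+1-g$, and $\ch(E_n^\vee)=r+\theta$. The variety $S^nC$ is the bundle of lines in $E_n$, with $\cO(1)=\cO(\xi)$; see \cite[Ch.~VII]{ACGH}. Hence
\begin{equation}\label{eq:sym}
R\rho_*\cO(p\xi)=\Sym^pE_n^\vee\qquad(n\geq2g,\ p\geq0).
\end{equation}

\begin{lemma}\label{lem:decomp}
For every configuration there is a line bundle $\cM$ of class $\nu_{K[0]}$ on $J^k\times J$ such that
$$\cL_K\simeq(\rho\times\id)^*\cM\otimes\cO\Big(\sum_ip_i\xi_i\Big).$$
\end{lemma}

\begin{proof}
Suppose that all $n_i\geq2g$. By \cite[Thm.~3]{AD}, we have $c_1(\cL_K)=\nu_{K[0]}+\sum p_i\xi_i$ when the $D_i$ are zero. The twist by $D_i$ subtracts $(\deg D_i)\xi_i$, so the same formula holds in general. The lemma follows from the description of the Picard group of a projective bundle.

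For smaller $n_i$, add $2g$ particles to each layer and replace $L_i$ by $L_i(2g(K\one)_iz_0)$. This does not change $\vec p$. Fixing the new particles at $z_0$ recovers $\cL_K$, and the decomposition restricts.
\end{proof}

We denote by $M_L$ the restriction of $\cM$ to $J^k\times\{L\}$. Its class is $\nu_K$.

\section{Computing the Chern character}\label{sec:grr}

\subsection{Vanishing of the higher direct images through the Fourier--Mukai transform}

We first show that $\cO(p\xi)$ satisfies generic vanishing. A related computation on symmetric products, following Polishchuk, appears in \cite{PPgv}.

\begin{lemma}\label{lem:gv}
Let $n\geq1$, $p\geq0$ and $n+p\geq g$. For every $q$, the set of $\alpha\in\pic^0(J)$ such that $H^q(S^nC,\cO(p\xi)\otimes\rho^*\alpha)\neq0$ has dimension at most $g-q$.
\end{lemma}

\begin{proof}
The line bundle in question is the descent of $A^{\boxtimes n}$, where $A=\alpha|_C(pz_0)$, and $\alpha\mapsto A$ identifies $\pic^0(J)$ with $\pic^p(C)$. Taking invariants in the K\"unneth formula shows that its $q$-th cohomology group is
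$$\Sym^{n-q}H^0(A)\otimes\textstyle\bigwedge^qH^1(A).$$
Suppose that $q\geq1$ and that this group is non-zero. Then $h^1(A)\geq q$. We also have $h^0(A)\geq1$. This is clear if $q<n$, while for $q=n$ Riemann--Roch gives $h^0(A)\geq n+p+1-g\geq1$.

Consider the pairs of effective divisors $(D,D')$ with $\deg D=p$ and $D+D'\in|\omega_C|$. They form a variety which is finite over $\mathbb P^{g-1}$. The fiber of $(D,D')\mapsto\cO(D)$ over any $A$ as above is $|A|\times|\omega_C\otimes A^{-1}|$, which is non-empty and of dimension at least $q-1$. So these $A$ form a set of dimension at most $(g-1)-(q-1)$.
\end{proof}

The next lemma is a form of the preservation of vanishing of Pareschi and Popa \cite[\S3]{PP}. We include the proof because $R\rho_*\cO(p\xi)$ is not a priori a sheaf for small $n$.

\begin{lemma}\label{lem:preserve}
Let $Y=\prod_{i=1}^mS^{n_i}C$, with $p_i\geq0$ and $n_i+p_i\geq g$. Let $\cG$ be a vector bundle on $J^m$ such that $H^q(\cG\otimes\alpha)=0$ for all $q>0$ and $\alpha\in\pic^0(J^m)$. Then $H^q(Y,\rho^*\cG(\sum p_i\xi_i))=0$ for $q>0$.
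\end{lemma}

\begin{proof}
Let $\mathcal P$ be the Poincar\'e bundle on $J^m\times\pic^0(J^m)$. By assumption, the transform $\widehat\cG=R\pr_*(\cG\otimes\mathcal P)$ is a vector bundle. Mukai's inversion formula \cite{Muk} says that the derived direct image of $\widehat\cG\otimes\mathcal P^{-1}$ on $J^m$ is $\cG[-mg]$. Base change and the projection formula then give
$$H^q\Big(Y,\rho^*\cG\big(\textstyle\sum p_i\xi_i\big)\Big)=\mathbb H^{q+mg}\big(\pic^0(J^m),\widehat\cG\otimes\mathcal C\big),$$
where $\mathcal C=R\pr_*\big((\rho\times\id)^*\mathcal P^{-1}(\sum p_i\xi_i)\big)$. By Lemma \ref{lem:gv}, the K\"unneth formula and base change, the support of $\mathcal H^a(\mathcal C)$ has dimension at most $mg-a$. Hence $H^b(\widehat\cG\otimes\mathcal H^a(\mathcal C))=0$ for $a+b>mg$, and the hypercohomology spectral sequence gives the result.
\end{proof}

\begin{proposition}\label{prop:vanishing}
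Under the assumptions of Theorem \ref{thm:exact}, let $M$ be any line bundle of class $\nu_K$ on $J^k$. Then $H^q(X,\rho^*M(\sum p_i\xi_i))=0$ for $q>0$.
\end{proposition}

\begin{proof}
Number the layers so that $p_i\leq2g-2$ exactly for $i\leq m$, and put $Z=\prod_{i>m}C^{n_i}$. Let $\cN$ be the pullback of $M$ to $J^m\times Z$, twisted by the pullback of $\sum_{i>m}p_i\xi_i$. Then
\begin{equation}\label{eq:adjoint}
c_1\big(\cN\otimes\omega_{J^m\times Z}^{-1}\big)=\nu_K+\sum_{i>m}(p_i-2g+2)\xi_i .
\end{equation}
The form $\frac1g\theta|_C$ is a K\"ahler form of area one. We represent $\xi_i$ on $C^{n_i}$ by the sum of its $n_i$ pullbacks. The inequality $|\sum_a w_a|^2\leq n_i\sum_a|w_a|^2$ then gives $\theta_i\leq gn_i\xi_i$ pointwise.

Write the matrix in \eqref{eq:criterion} as $K+Q$, and choose $0<s<1$ with $K+sQ>0$. The form \eqref{eq:adjoint} is at least
$$\nu_{K+sQ}+(1-s)\sum_{i>m}(p_i-2g+2)\xi_i.$$
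Both terms are non-negative. The second is positive on vectors with a non-zero component along $Z$, and the first is positive on the other non-zero vectors. So the class \eqref{eq:adjoint} is ample.

Kodaira's theorem on the fibers $Z$ shows that the derived direct image $\cG$ of $\cN$ on $J^m$ is a vector bundle. Kodaira's theorem on $J^m\times Z$ shows that $\cG$ satisfies the assumption of Lemma \ref{lem:preserve}. Therefore the pullback of $\rho^*M(\sum p_i\xi_i)$ to $\prod_{i\leq m}S^{n_i}C\times Z$ has no higher cohomology. Since $X$ is the quotient of this variety by a finite group, the proposition follows by taking invariants.
\end{proof}

\subsection{Completely filled states}

When $K$ is singular, the class of $M_L$ does not decide whether $M_L$ has sections. We need its restriction to the null directions of $K$.

\begin{lemma}\label{lem:cube}
Suppose that $\vec p=0$. For $v\in\Z^k$ define $\iota_v:C\to J^k$ by $\iota_v(z)=(v_i(z-z_0))_i$. If $Kv=0$, then $\vec K\cdot v$ is even and
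$$\iota_v^*M_L\simeq\bigotimes_iL_i^{v_i}\otimes\omega_C^{-\vec K\cdot v/2}.$$
\end{lemma}

\begin{proof}
Adding particles as in the proof of Lemma \ref{lem:decomp} changes neither side, since $v^TK\one=0$. We may thus assume that all $n_i\geq2$. We claim that for every $v\in\Z^k$,
$$\iota_v^*M_L\simeq\bigotimes_iL_i^{v_i}\otimes\omega_C^{(v^TKv-\vec K\cdot v)/2}\otimes\cO\big(-v^TK(\vec n-v)\,z_0\big).$$
The exponent of $\omega_C$ is the integer $\sum_iK_{ii}\binom{v_i}2+\sum_{i<j}K_{ij}v_iv_j$.

If $0\leq v_i\leq n_i$, lift $\iota_v$ to $C^N$ by placing $v_i$ particles of layer $i$ at $z$ and the others at $z_0$. For the diagonal $\Delta$ of a pair of particles, $\cO(-\Delta)$ pulls back to $\omega_C$, $\cO(-z_0)$ or $\cO$, according as two, one or none of them move. This proves the claim for such $v$.

Both sides of the claim are maps $\Z^k\to\pic(C)$ with vanishing third differences; for the left side this is the theorem of the cube. They agree on $\{0,1,2\}^k$, hence everywhere.
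\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:filled}]
Since $n_i\geq g$, the map $\rho:X\to J^k$ is surjective with connected fibers, and $\rho_*\cO=\cO$. Thus $H^0(X,L_K)=H^0(J^k,M_L)$ and $V=\pr_*\cM$. If $K$ has a negative eigenvalue, these vanish.

Suppose that $K\geq0$, and let $\Lambda=\ker K\cap\Z^k$. The restriction of $M_L$ to $\Lambda\otimes J$ is topologically trivial. The restriction map $\pic^0(J)\to\pic^0(C)$ is an isomorphism. By Lemma \ref{lem:cube}, $M_L$ is therefore trivial on $\Lambda\otimes J$ if and only if
\begin{equation}\label{eq:null}
L^{\one\cdot v}\simeq\omega_C^{\vec K\cdot v/2}\qquad\text{for all }v\in\Lambda.
\end{equation}
If $\one\notin K\mathbb R^k$, some $v\in\Lambda$ has $\one\cdot v\neq0$. Then only finitely many $L$ satisfy \eqref{eq:null}, and the torsion-free sheaf $V$ is zero. If $\one\in K\mathbb R^k$, every $v\in\Lambda$ has $\one\cdot v=0$, and $\vec p\cdot v=0$ gives $(g-1)\vec K\cdot v=0$. Both sides of \eqref{eq:null} are then trivial, for every $L$. This is the only place where $D_i=0$ is used, and the condition is empty if $K>0$.

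It remains to describe $V$ when $\one\in K\mathbb R^k$. Choose $U\in GL_k(\Z)$ such that $U^TKU=K_0\oplus0$, with $K_0$ positive definite of size $k_0$. Then $U^T\one=(w,0)$ for some $w\in\Z^{k_0}$, and
$$\det K_0=\delta(K),\qquad w^TK_0^{-1}w=|K^+|.$$
In these coordinates the class of $\cM$ does not involve the factor $\Lambda\otimes J$, and $\cM$ is trivial on this factor. So $\cM$ is the pullback of a line bundle $\cM_0$ on $J^{k_0}\times J$, whose class is given by the matrix $\left(\begin{smallmatrix}K_0&-w\\-w^T&0\end{smallmatrix}\right)$. As $K_0>0$, the sheaf $V=\pr_*\cM_0$ is a vector bundle with the stated fibers.

Choose $m\geq1$ such that $u=mK_0^{-1}w$ is integral. Completing the square shows that $(a,y)\mapsto(a+uy,my)$ pulls $c_1(\cM_0)$ back to $\nu_{K_0}-m^2|K^+|\theta$. The pullback of $\cM_0$ is therefore an exterior product $M_0\boxtimes\cN$. By flat base change along the multiplication map $[m]:J\to J$,
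$$[m]^*V\simeq W\otimes\cN,\qquad W=H^0(M_0),\qquad \dim W=\delta(K)^g,\qquad c_1(\cN)=-m^2|K^+|\theta .$$
Since $[m]^*$ is injective on rational cohomology and $[m]^*\theta=m^2\theta$, this gives $\ch(V)$.

Finally, give $\cN$ a metric $h$ with invariant curvature. A deck transformation $\tau$ of $[m]$ gives an isomorphism $W\otimes\tau^*\cN\simeq W\otimes\cN$. This forces $\tau^*\cN\simeq\cN$, so the isomorphism is a constant matrix tensored with an isometry. Hence the average over the deck group of a metric $h_W\otimes h$, with $h_W$ constant, is again of this form. It descends to a metric on $V$ whose curvature satisfies $\frac{i}{2\pi}F=-|K^+|\theta\cdot\id$.
\end{proof}

\begin{remark}\label{rem:ng}
Take one layer with $K=b\geq2$, $p=0$ and $n=g-1\geq1$. Then $\rho$ is birational onto a theta divisor $\Theta$, which is normal. The restriction sequence gives $h^0(L_K)=h^0(\Theta,M_L)=b^g-(b-1)^g$, so \eqref{eq:AD} fails.
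\end{remark}

\subsection{States with non-localized quasi-holes}

For $n\geq2g$, the next formula is the one obtained by residues in \cite{KZ,AD}.

\begin{lemma}\label{lem:ch}
If $n\geq1$, $p\in\Z$ and $n+p\geq g$, then $\ch R\rho_*\cO(p\xi)=[x^p]\,(1+x)^{n+p-g}e^{x\theta}$.
\end{lemma}

\begin{proof}
Suppose first that $n\geq2g$. For $p<0$ both sides vanish, because $\cO(p)$ has no cohomology on $\mathbb P^{n-g}$. For $p\geq0$ we use \eqref{eq:sym} and
$$\sum_p\ch(\Sym^pE_n^\vee)\,y^p=\exp\Big(\sum_{j\geq1}\frac{y^j}{j}(r+j\theta)\Big)=(1-y)^{-r}e^{\theta y/(1-y)}.$$
The coefficient of $y^p$ is $\sum_a\binom{n+p-g}{p-a}\frac{\theta^a}{a!}$, as required. By \eqref{eq:pascal}, the formulas for $(n,p)$ and $(n,p-1)$ imply the one for $(n-1,p)$. We conclude by descending induction on $n$.
\end{proof}

\begin{proposition}\label{prop:grr}
For every configuration with all $n_i+p_i\geq g$, we have $\ch(R\pr_*\cL_K)=\Phi$.
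\end{proposition}

\begin{proof}
Push forward to $J^k\times J$, using Lemmas \ref{lem:decomp} and \ref{lem:ch}. The resulting complex has Chern character
$$[x_1^{p_1}\cdots x_k^{p_k}]\ \ e^{\nu_{(K+x)[0]}}\prod_i(1+x_i)^{n_i+p_i-g}.$$
The Todd class of $J^k$ is $1$, so the Grothendieck--Riemann--Roch theorem and \eqref{eq:wick} give \eqref{eq:Phi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Proposition \ref{prop:vanishing} with $M=M_L$ gives the vanishing. By cohomology and base change, $R\pr_*\cL_K=V$ is a vector bundle. Its Chern character is given by Proposition \ref{prop:grr}.
\end{proof}

\subsection{Optimality of the vanishing criterion}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The Schur complement of $K'$ in $K$ is $-t$, so $K+\diag(s,0,\dots,0)$ is positive definite exactly when $s>t$.

For $n\geq0$ put $Y_n=S^nC\times J^{k-1}$. For a line bundle $M$ of class $\nu_K$ on $J^k$, let $M_{n,p}$ be its pullback to $Y_n$, twisted by $p\xi$. By \eqref{eq:sym} for the layers $i\geq2$, the cohomology of $L_K$ is that of $(M_L)_{n_1,p_1}$. From \eqref{eq:pascal} we get
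\begin{equation}\label{eq:pascal2}
0\to M_{n,p-1}\to M_{n,p}\to M_{n-1,p}\to0 .
\end{equation}
Call $(n,p)$ \emph{good} if $M_{n,p}$ has no higher cohomology for general $M$, and \emph{bad} otherwise. The pairs $(0,p)$ are good since $K'>0$. The pairs with $p>tgn+2g-2$ are good by Proposition \ref{prop:vanishing}.

Fix a large integer $m$ and let $P=\lceil tgm\rceil-1$. We claim that $(n,P-1)$ is bad for some $n\leq m$. Otherwise, \eqref{eq:pascal2} shows that for general $M$ the restriction
$$H^0(Y_m,M_{m,P})\to H^0(Y_0,M_{0,P})\neq0$$
is onto. Some section of $M_{m,P}$ is then non-zero at a point $(mz_0,y)$.

Choose an integer vector $v=(v_1,v')$ with $v_1>0$ and $(Kv)_i=0$ for $i\geq2$. Then $v^TKv=-tv_1^2$. Let $\Gamma$ be the component through $(z_0,0)$ of
$$\{(z,u)\in C\times J:\ v_1u=m(z-z_0)\}.$$
It is an \'etale cover of $C$, say of degree $e$, and $u^*\theta$ has degree $em^2g/v_1^2$ on it. Map $\Gamma$ to $Y_m$ by $(z,u)\mapsto(mz,\,y+v'u)$. The induced map to $J^k$ is $(0,y)+vu$, and $\xi$ has degree $em$ on $\Gamma$. Thus the pullback of $M_{m,P}$ has degree $em(P-tgm)<0$. Yet it has a section which is non-zero at $(z_0,0)$. This contradiction proves the claim.

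The set of bad pairs with $n\leq m$ and $p\geq P-1$ is therefore finite and non-empty. Take an element $(n,p)$ with $p$ maximal. Then $n\geq1$, and both $(n,p+1)$ and $(n-1,p+1)$ are good. By \eqref{eq:pascal2}, for general $M$ we have $H^q(M_{n,p})=0$ when $q\geq2$. As the pair is bad, $H^1(M_{n,p})\neq0$, and so
$$h^0(M_{n,p})>\chi(M_{n,p}).$$
By semicontinuity this inequality holds for every $M$, in particular for every $M_L$. Its right side is $\Phi_0$ by Proposition \ref{prop:grr}. Finally,
$$tgn-2\leq tgm-2\leq p\leq tgn+2g-2,$$
and letting $m\to\infty$ gives infinitely many pairs.
\end{proof}

\paragraph{Some examples\\}

Take four layers with $K_{ii}=2$, with $K_{ij}=1$ for adjacent layers, and with no other coupling. This matrix is positive definite, but $K-I$ is negative on $(1,-1,1,0)$. For $\vec n=m(2,1,1,2)^T$ with $m\geq g$, and $d=5m+2g-2$, Theorem \ref{thm:filled} gives $\ch(V)=5^ge^{-6\theta/5}$. For the singular matrix $\left(\begin{smallmatrix}m&m\\m&m\end{smallmatrix}\right)$ with $m\geq1$, it gives $m^ge^{-\theta/m}$.

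The failure in Theorem \ref{thm:sharp} does not need localized quasi-holes. Take $g\geq2$ and $K=\left(\begin{smallmatrix}1&4\\4&5\end{smallmatrix}\right)$, so that $t=11/5$. For the pairs $(n_1,p_1)$ of the theorem, set $n_2=p_1-3n_1-4(g-1)$. Then $d_1=d_2$, so we can take $D_1=D_2=0$. Both particle numbers tend to infinity and $\Kt$ has a positive definite limit, but $\rk(V)>\Phi_0$.

\section{Asymptotics for large particle numbers}\label{sec:asymptotics}

In this section all $n_i\geq2g$. We consider the vector bundle of rank $B$ on $J^k\times J$
$$\cF=\cM\otimes\big(\Sym^{p_1}E_{n_1}^\vee\boxtimes\dots\boxtimes\Sym^{p_k}E_{n_k}^\vee\big).$$
By Lemma \ref{lem:decomp} and \eqref{eq:sym}, we have $R^q\pr_*\cL_K=R^q\pr_*\cF$ and $H^q(X,L_K)=H^q(J^k,\cF_L)$, where $\cF_L$ is the restriction to $J^k\times\{L\}$. The matrix $\Kt$ appears because
$$\frac{c_1(\cF)}{\rk(\cF)}=\nu_{\Kt[0]}.$$

\subsection{Absence of states below the threshold}

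We use the theorem of Ein and Lazarsfeld that $E_n$ is slope stable with respect to $\theta$ for $n\geq2g$ \cite{EL}; see also \cite{HP}. In characteristic zero, slope semistability is preserved by duals, tensor products, symmetric powers, and pullback under finite \'etale covers with the pulled back polarization \cite[\S\S3.1, 3.2]{HL}.

\begin{proof}[Proof of Theorem \ref{thm:threshold}(a)]
Choose $v\in\Z^k$ with non-zero entries and $v^T\Kt v<0$. For $a\in J^k$ define $f:J\to J^k$ by $f(u)=a+vu$. Each component of $f$ is a finite \'etale cover which multiplies $\theta$ by $v_i^2$. Hence $f^*\cF_L$ is semistable with respect to $\theta$. Its first Chern class divided by its rank is $(v^T\Kt v)\theta$, so it has negative slope and no non-zero section. Every section of $\cF_L$ thus vanishes at $a$, and $a$ was arbitrary.
\end{proof}

\subsection{Curvature of symmetric powers of Picard bundles}

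Norms of endomorphisms are operator norms. It is essential that no constant below depends on the ranks.

\begin{lemma}\label{lem:picard}
There is a constant $\kappa_0$, depending only on $C$, with the following property. For every $n\geq2g$, the bundle $E_n^\vee$ has a Hermitian metric with curvature
$$\frac{i}{2\pi}F=\frac1r(\theta\cdot\id+T),$$
where $T$ is a traceless endomorphism-valued $(1,1)$-form of pointwise norm at most $\kappa_0$.
\end{lemma}

\begin{proof}
Give $C$ a metric of constant curvature and area one. Fix a Hermitian metric of constant curvature on $A=\cO(nz_0)$. For $\alpha$ in the space $\mathcal H$ of harmonic $(0,1)$-forms, $\bar\partial_\alpha=\bar\partial+\alpha$ is a holomorphic structure on $A$ with the same curvature. The spaces $\ker\bar\partial_\alpha$ form a holomorphic subbundle of the trivial bundle $\mathcal H\times L^2(C,A)$. The bundle $E_n$ is its quotient by the lattice of harmonic unitary gauge transformations which equal $1$ at $z_0$. So the $L^2$ metric descends to $E_n$.

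We compute its curvature with the usual second fundamental form. Differentiate $\bar\partial_\alpha s(\alpha)=0$, for a local holomorphic section $s$, in a direction $\beta\in\mathcal H$. This shows that the second fundamental form sends $s$ to the solution $u_{\beta,s}$ of
$$\bar\partial_\alpha u=-\beta s,\qquad u\perp\ker\bar\partial_\alpha .$$
The bundle $A\otimes\omega_C^{-1}$ has constant curvature and degree $n+2-2g>0$. The Bochner--Kodaira inequality therefore gives
$$\|u_{\beta,s}\|^2\leq\frac{\sup_C|\beta|^2}{2\pi(n+2-2g)}\,\|s\|^2 .$$
By the Gauss equation, $\langle F(\beta,\bar\beta')s,s'\rangle=-\langle u_{\beta,s},u_{\beta',s'}\rangle$. Since $r\leq g(n+2-2g)$, the curvature of $E_n$ has norm $O(1/r)$. The same holds for the curvature of $E_n^\vee$ and for its traceless part.

A conformal change of metric leaves the traceless part unchanged. By the $\partial\bar\partial$-lemma, it can be chosen so that the first Chern form of $E_n^\vee$ is $\theta$.
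\end{proof}

For an endomorphism $T$ of $\mathbb C^r$, let $T^{(p)}$ be the induced derivation of $\Sym^p\mathbb C^r$.

\begin{lemma}\label{lem:urn}
Let $T$ be Hermitian and traceless, with norm at most $\kappa_0$. For all $p\geq0$ and $\delta>0$, the proportion of eigenvalues of $T^{(p)}/(r+p)$ outside $[-\delta,\delta]$ is at most $2\exp(-\delta^2r/8\kappa_0^2)$.
\end{lemma}

\begin{proof}
Let $t_1,\dots,t_r$ be the eigenvalues of $T$. Those of $T^{(p)}$ are the sums $\sum m_at_a$, for $m\in\mathbb N^r$ with $\sum m_a=p$.

Consider a P\'olya urn which initially contains one ball of each of $r$ colors. At each step we draw a ball uniformly and return it together with a new ball of the same color. After $p$ steps, each vector $m$ of numbers of added balls has probability $p!/\big(r(r+1)\cdots(r+p-1)\big)$. So $m$ is uniformly distributed.

Give the value $t_a$ to the balls of color $a$, and let $Z_j$ be the mean value in the urn after $j$ steps. Since $T$ is traceless, $Z_0=0$ and $Z_p=\sum m_at_a/(r+p)$. If the $j$-th ball drawn has color $a$, then
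$$Z_j-Z_{j-1}=\frac{t_a-Z_{j-1}}{r+j}.$$
Thus $(Z_j)$ is a martingale with increments bounded by $2\kappa_0/(r+j)$. The squares of these bounds add up to at most $4\kappa_0^2/r$, and the Azuma--Hoeffding inequality gives the lemma.
\end{proof}

\subsection{Counting harmonic forms}

The next lemma replaces a vanishing theorem when positivity fails on a small subspace. Integrating a pointwise bound on the kernel of the space of harmonic forms is a classical device; compare \cite{Li} and Berman's proof of the holomorphic Morse inequalities \cite{Ber}.

\begin{lemma}\label{lem:count}
Given $m\geq1$ and $\kappa\geq1$, there are $\delta,\kappa'>0$ with the following property. Let $(Y,\omega)$ be a compact K\"ahler manifold of dimension $m$, with curvature bounded by $\kappa$ and injectivity radius at least $1/\kappa$. Let $\cG$ be a Hermitian holomorphic vector bundle on $Y$ whose curvature satisfies
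$$\frac i{2\pi}F=\gamma\cdot\id+S,\qquad \kappa^{-1}\omega\leq\gamma\leq\kappa\omega,\qquad |Sw|\leq\kappa|w|\quad\text{for all }w\in\cG.$$
Suppose that each fiber $\cG_y$ has a subspace $W_y$ of codimension at most $\ell$ on which $|Sw|\leq\delta|w|$. Then, with $\omega_Y$ the canonical bundle,
$$h^q(Y,\omega_Y\otimes\cG)\leq\kappa'\,\ell\,\vol(Y)\qquad\text{for all }q\geq1 .$$
\end{lemma}

\begin{proof}
All constants in this proof depend only on $m$ and $\kappa$. At a point, write $S=\sum_ae_a\otimes S_a$ in an orthonormal basis of real $(1,1)$-forms. For a $\cG$-valued form $u$ put $|Su|^2=\sum_a|S_au|^2$, where $S_a$ acts on the factor $\cG$.

Let $u$ be a harmonic $\cG$-valued $(m,q)$-form. The Bochner--Kodaira--Nakano identity \cite[Ch.~VII]{Dem} gives
$$\int_Y\langle[iF,\Lambda_\omega]u,u\rangle\leq0.$$
Since $q\geq1$, we have $\langle[\gamma,\Lambda_\omega]u,u\rangle\geq\kappa^{-1}|u|^2$. The contribution of $S$ is bounded by a constant times $|Su||u|$. By the Cauchy--Schwarz inequality,
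\begin{equation}\label{eq:bkn}
\|u\|^2\leq a_1\|Su\|^2 .
\end{equation}

By the Weitzenb\"ock formula, $\nabla^*\nabla u+\mathcal Ru=0$, where $\mathcal R$ is linear in the curvatures of $Y$ and $\cG$ and so has bounded operator norm. Hence the function $|u|^2$ satisfies $\Delta|u|^2\geq-a_2|u|^2$. The mean value inequality for non-negative subsolutions gives
$$|u(y)|^2\leq a_3\|u\|^2\qquad\text{for all }y\in Y.$$

Let $u_1,\dots,u_h$ be an orthonormal basis of the harmonic $(m,q)$-forms, and let $e$ be a unit vector of $\Lambda^{m,q}_y\otimes\cG_y$. Applying the last inequality to $u=\sum_j\overline{\langle u_j(y),e\rangle}\,u_j$ gives $\sum_j|\langle u_j(y),e\rangle|^2\leq a_3$. Let $u_j''(y)$ be the component of $u_j(y)$ in $\Lambda^{m,q}_y\otimes W_y^\perp$, a space of dimension at most $2^m\ell$. Then $\sum_j|u_j''(y)|^2\leq2^m\ell a_3$. Since $|Su_j|^2\leq2\delta^2|u_j|^2+2\kappa^2|u_j''|^2$, we get
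$$\sum_j|Su_j(y)|^2\leq2\delta^2\sum_j|u_j(y)|^2+2^{m+1}\kappa^2a_3\,\ell .$$
Integrating and using \eqref{eq:bkn}, we obtain
$$h\leq2a_1\delta^2h+2^{m+1}\kappa^2a_1a_3\,\ell\vol(Y).$$
It suffices to take $\delta^2=1/(4a_1)$.
\end{proof}

\subsection{Degeneracy and conductance above the threshold}

Assume now that $\Kt\geq\varepsilon I$. Constants, including implied ones, depend only on $C$, $K$ and $\varepsilon$. Put $\lambda_i=1+p_i/r_i$ and $\lambda=\diag(\lambda_i)$. We have $\lambda\geq I$, $\Kt\geq\varepsilon I$ and $\lambda-\Kt=I-K$. Hence there is a constant $a$ such that
\begin{equation}\label{eq:compare}
a^{-1}\lambda\leq\Kt\leq a\lambda,\qquad\text{and so}\qquad\prod_i\lambda_i^g=O\big(\det(\Kt)^g\big).
\end{equation}
Fix an integer $b\geq4k/\varepsilon$ and a theta divisor $\Theta$ on the last factor of $J^k\times J$.

\begin{proposition}\label{prop:small}
Let $\Gamma_0\subset J$ be a point or a smooth curve. There is $c>0$ such that, for every translate $\Gamma$ of $\Gamma_0$ and every $q\geq1$,
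$$h^q\big(J^k\times\Gamma,\ \cF\otimes\omega_\Gamma(b\Theta)\big)=O\big(e^{-c\,n_{\min}}B\det(\Kt)^g\big).$$
Here the constants may also depend on $\Gamma_0$.
\end{proposition}

\begin{proof}
Give $Y=J^k\times\Gamma$ the K\"ahler form $\omega=\sum_i\lambda_i\theta_i+\theta|_\Gamma$. Translations are isometries of $J$, and $\lambda_i\geq1$. So the curvature of $Y$ is uniformly bounded and its injectivity radius is uniformly bounded below. By \eqref{eq:compare}, $\vol(Y)=O(\det(\Kt)^g)$.

Give $\cM(b\Theta)$ a metric with invariant curvature. Give each $E_{n_i}^\vee$ the metric of Lemma \ref{lem:picard}, with traceless form $T_i$. The induced metric on $\cG=\cF(b\Theta)|_Y$ has curvature $\frac i{2\pi}F=\gamma\cdot\id+S$, with
$$\gamma=\nu_{\Kt[b]}\big|_Y,\qquad S=\sum_i\frac1{r_i}T_i^{(p_i)} .$$
By the choice of $b$, we have $2|y\,\one\cdot w|\leq\frac12(w^T\Kt w+by^2)$ for $w\in\mathbb R^k$ and $y\in\mathbb R$. Hence
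$$\tfrac12(\Kt\oplus b)\leq\Kt[b]\leq\tfrac32(\Kt\oplus b).$$
By \eqref{eq:compare}, $\gamma$ lies between two fixed positive multiples of $\omega$.

Write $T_i=\sum_{j=1}^{g^2}e_j\otimes T_{ij}$ in a basis of real $(1,1)$-forms on $J$ which is orthonormal for $\theta$. The $T_{ij}$ are Hermitian and traceless, of norm at most $\kappa_0$. On the $i$-th factor of $Y$, the forms $\lambda_ie_j$ are orthonormal for $\omega$. As $r_i\lambda_i=r_i+p_i$, the components of $S$ are the $kg^2$ operators
$$S_{ij}=\frac{T_{ij}^{(p_i)}}{r_i+p_i},$$
each acting on one tensor factor of $\cG$. Their norms are at most $\kappa_0$.

Thus Lemma \ref{lem:count} applies with a fixed $\kappa$. Let $\delta$ be the number it provides. Let $W_y$ be the intersection of the spectral subspaces of the $S_{ij}(y)$ for the eigenvalues of absolute value at most $\delta/(g\sqrt k)$. Then $|Sw|\leq\delta|w|$ on $W_y$. The codimension of an intersection is at most the sum of the codimensions. By Lemma \ref{lem:urn} and $r_i\geq n_{\min}/2$, the codimension of $W_y$ is therefore at most $2kg^2Be^{-c\,n_{\min}}$, for some constant $c>0$. Lemma \ref{lem:count} now gives the proposition.
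\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}(b)]
Call a quantity \emph{small} if it is $O(e^{-c\,n_{\min}}B\det(\Kt)^g)$ for some constant $c>0$. Put $\mathcal R^q=R^q\pr_*\cF$, which vanishes for $q>kg$.

\emph{The rank.} By Proposition \ref{prop:small} for a point, $h^q(X,L_K)$ is small for every $q\geq1$ and every $L$. Since $\chi(L_K)=\Phi_0$, the difference $h^0(X,L_K)-\Phi_0$ is small. So is $\rk\mathcal R^q$ for $q\geq1$.

\emph{The first Chern class.} Fix a smooth curve $\Gamma_0\subset J$. The addition map $\Gamma_0\times J\to J$ is flat, and the pullbacks of the $\mathcal R^q$ by this map are generically flat over the second factor. Hence, for a general translate $\Gamma$ of $\Gamma_0$, the higher Tor sheaves of $\cO_\Gamma$ with all the $\mathcal R^q$ vanish. The translate depends on the configuration, but the constants of Proposition \ref{prop:small} do not.

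By base change, the direct images of $\cF|_{J^k\times\Gamma}$ are then the sheaves $\mathcal R^q|_\Gamma$. Put $A=\omega_\Gamma(b\Theta)$. On a curve, the Leray spectral sequence reduces to exact sequences
$$0\to H^1(\Gamma,\mathcal R^{q-1}\otimes A)\to H^q(J^k\times\Gamma,\cF\otimes A)\to H^0(\Gamma,\mathcal R^q\otimes A)\to0 .$$
Let $q\geq1$. Proposition \ref{prop:small} in degrees $q$ and $q+1$ shows that both cohomology groups of $\mathcal R^q\otimes A$ on $\Gamma$ have small dimension. Thus
$$\chi(\Gamma,\mathcal R^q\otimes A)=c_1(\mathcal R^q)\cdot\Gamma_0+\rk(\mathcal R^q)\,\chi(A)$$
is small, and therefore $c_1(\mathcal R^q)\cdot\Gamma_0$ is small.

There is a fixed finite set of smooth curves such that a class in $NS(J)\otimes\mathbb R$ is determined by its degrees on them. For $g=1$, take $J$ itself. For $g\geq2$, take complete intersections of class $\eta\cdot(3\theta)^{g-2}$, where $\eta$ runs through very ample classes spanning $NS(J)\otimes\mathbb R$, and use the Hodge index theorem. It follows that $\|c_1(\mathcal R^q)\|$ is small for $q\geq1$. By Proposition \ref{prop:grr},
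$$c_1(V)-\Phi_1=\sum_{q\geq1}(-1)^{q+1}c_1(\mathcal R^q),$$
and \eqref{eq:exp} follows.

\emph{The leading term.} By \eqref{eq:Phi}, the class $\Phi/B$ is obtained from the polynomial $G(x)$ by replacing each power $x_i^s$ by
$$\binom{r_i+p_i-1}{p_i-s}\Big/\binom{r_i+p_i-1}{p_i}=\prod_{j=0}^{s-1}\frac{p_i-j}{r_i+j}=\prod_{j=0}^{s-1}\Big(\frac{p_i}{r_i}-\frac{j\lambda_i}{r_i+j}\Big).$$
For $s\leq g$ this is $(p_i/r_i)^s+O(\lambda_i^g/n_{\min})$. The coefficients of $G$ depend only on $K$ and $g$, so
$$\frac\Phi B=G\Big(\frac{p_1}{r_1},\dots,\frac{p_k}{r_k}\Big)+O\Big(\frac1{n_{\min}}\prod_i\lambda_i^g\Big).$$
Together with \eqref{eq:compare}, this proves \eqref{eq:leading}.
\end{proof}

Corollary \ref{cor} follows, since $0<|\Kt^{-1}|\leq k/\varepsilon$.

\paragraph{An example\\}

Consider the Halperin matrix $K=\left(\begin{smallmatrix}m&l\\l&m\end{smallmatrix}\right)$ with $l>m$, and take $n_1=n_2=n$ and $D_1=D_2=0$. Let $n\to\infty$, with the filling fraction $2n/d$ tending to $\phi>0$. The eigenvalues of $\Kt$ tend to $2/\phi$ and $2/\phi-2l$, the first one having eigenvector $\one$.

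If $\phi>1/l$, there are eventually no states. If $\phi<1/l$, states exist for large $n$, and their conductance tends to $-\phi\,\theta$. On every surface of positive genus, the supremum of the limiting filling fractions is therefore $1/l$. This is strictly less than the value $2/(m+l)$ allowed by the condition $\vec p\geq0$.

\end{document}
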